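# THE EXACT RANGE OF FUNCTIONAL LARGE DEVIATIONS FOR REGULARLY VARYING RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

Hult, Lindskog, Mikosch and Samorodnitsky proved a heavy-tailed large deviation principle for the paths of a regularly varying random walk in $\mathbb R^d$ under growth conditions on the scaling sequence $(\lambda_n)$. We replace these by a necessary and sufficient condition. It is the same for every tail index, every number of big jumps and every separable Banach space. If $\lambda_{n+1}\sim\lambda_n$, regular variation of the steps is itself necessary. In $\mathbb R^d$ we then treat the rest of the large deviation range, where a Gaussian term appears. We obtain bounds for general sets of paths and exact asymptotics for homogeneous Lipschitz functionals. At the critical scale we obtain an extended large deviation principle whose rate is a Brownian energy plus a jump count.

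**1. Introduction and background.** Regular variation is the standard description of a power-law tail in several dimensions. A random vector $Z$ with tail $H(x)=P(|Z|>x)$ is regularly varying with index $\alpha>0$ if $P(Z\in x\,\cdot)/H(x)$ converges, away from the origin, to a measure $\mu$ that is homogeneous of order $-\alpha$. Let $S_n=Z_1+\cdots+Z_n$ be a random walk whose steps are i.i.d. copies of $Z$.

Large values of $S_n$ arise either from one big step or from many small ones. For real steps with mean zero, variance one, $\alpha>2$ and a nonnegligible right tail,
$$P(S_n>x)\sim P(\sqrt n\,W_1>x)+nP(Z>x)\tag{1.1}$$
uniformly in $x\ge\sqrt n$, where $W$ is a standard Brownian motion; see A. V. Nagaev [16] and S. V. Nagaev [17]. Rozovskii [21] and Berger, Birkner and Yuan [2] located the transition between the two terms when $\alpha=2$. See also [8, 10].

Put $S^n=(S_{[nt]})_{t\in[0,1]}$, $X^n=\lambda_n^{-1}S^n$ and $p_n=nH(\lambda_n)$. Hult, Lindskog, Mikosch and Samorodnitsky ([12], Theorem 2.1) showed for steps in $\mathbb R^d$ that
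$$p_n^{-1}P(X^n\in\cdot)\to m,\tag{1.2}$$
where $m$ lives on paths with a single jump. They assume that $\lambda_n^{-1}S_n\to0$ in probability. They also require $\lambda_n/\sqrt{n\log n}\to\infty$ if $\alpha>2$, and $\lambda_n/n^{1/2+\gamma}\to\infty$ for some $\gamma>0$ if $\alpha=2$.

Later work added events that need several jumps. Rhee, Blanchet and Zwart [20] treated real steps with $\lambda_n=n$. Bernhard and Das [3] allowed regularly varying $\lambda_n$ of index above $\max(1/2,1/\alpha)$. Multivariate Lévy processes at the linear scale are studied in [6], and sums in convex cones in [13]. The growth conditions in these papers are sufficient ones. Pinelis [19] studied path probabilities with no restriction on the size of the deviation, for real steps with a moment of order greater than two. His paper is the closest predecessor of our Section 3, for which we claim no priority when $d=1$ and $\alpha>2$.

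We show that one number decides whether (1.2) holds. Let
$$V(x)=E(|Z|^2;|Z|\le x),\qquad v_n=\frac{nV(\lambda_n)}{\lambda_n^2},\qquad L_n=\log\frac1{p_n},\qquad\theta_n=v_nL_n .$$
On the logarithmic scale a big jump costs $L_n$ and a Gaussian deviation costs about $1/v_n$, so $\theta_n$ is the ratio of the two costs. Theorem 2.1 states that (1.2), and each of its many-jump versions, holds exactly when $\lambda_n^{-1}S_n\to0$ in probability and $\theta_n\to0$. Theorem 2.2 shows that regular variation need not be assumed.

In Section 3 we drop the condition $\theta_n\to0$. Theorem 3.1 describes what replaces (1.2), and Theorem 3.2 extends (1.1) to functionals of multivariate paths for all $\alpha\ge2$. Section 4 concerns the critical case $\theta_n\to\theta\in(0,\infty)$, where an optimal path may use both mechanisms. Sections 3 and 4 are finite-dimensional.

Throughout, $(\mathbb B,|\cdot|)$ is a separable Banach space, $\mathbb R^d$ carries the Euclidean norm, and $\lambda_n\to\infty$. Let $\mathbb D$ be the space of càdlàg paths $[0,1]\to\mathbb B$, with supremum norm $\|\cdot\|$ and $J_1$-metric
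$$d_J(x,y)=\inf_h\max(\|h-\mathrm{id}\|,\|x\circ h-y\|),$$
where $h$ runs over the increasing homeomorphisms of $[0,1]$. Let $\mathbb D_{<k}$ be the set of step functions that start at $0$ and have fewer than $k$ jumps. It is invariant under time changes, so the $J_1$-distance and the uniform distance to it agree. We write
$$A^\delta=\{x:d_J(x,A)\le\delta\},\qquad A_\delta=\{x:d_J(x,A^c)>\delta\}.$$
The positive constants $c,C$ may change from line to line. A sequence is *negligible* if it is $O(p_n^K)$ for every $K$.

DEFINITION 1.1. Measures $\nu_n$ on a metric space converge to $\nu$ *away from* a set $F$ if, for every Borel set $A$ at positive distance from $F$,
$$\nu(A^\circ)\le\liminf\nu_n(A)\le\limsup\nu_n(A)\le\nu(\overline A)<\infty .$$

Equivalently, integrals of bounded continuous functions supported at positive distance from $F$ converge ([14], Theorem 2.1). We write $Z\in\mathrm{RV}(\alpha,\mu)$ if $P(Z\in x\,\cdot)/H(x)\to\mu$ away from $0$, with $\mu$ homogeneous of order $-\alpha$. Then $\mu$ is the image of $\alpha r^{-\alpha-1}dr\times P$ under $r\Theta$, for a random unit vector $\Theta$.

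DEFINITION 1.2. The sequence $(S^n)$ satisfies a *heavy-tailed large deviation principle with scaling* $(\lambda_n)$ if $\gamma_nP(X^n\in\cdot)\to m$ away from $0$, for some $\gamma_n\to\infty$ and some nonnull measure $m$ on $\mathbb D\setminus\{0\}$.

This is Definition 1.3 of [12] without monotonicity of the sequences.

We collect the standard facts we need. For $Z\in\mathrm{RV}(\alpha,\mu)$, Karamata's theorem [5] gives
$$\begin{aligned}&V(x)=O(x^2H(x))&&\text{if }\alpha<2,\\&V\text{ is slowly varying and }x^2H(x)=o(V(x))&&\text{if }\alpha\ge2,\\&E(|Z|;|Z|>x)=O(xH(x))&&\text{if }\alpha>1.\end{aligned}\tag{1.3}$$
If $\alpha\ge2$ and $\varphi$ is a continuous linear functional, then
$$\frac{E(\varphi(Z)^2;|Z|\le x)}{V(x)}\to\begin{cases}E\varphi(Z)^2/E|Z|^2,&E|Z|^2<\infty,\\ E\varphi(\Theta)^2,&E|Z|^2=\infty.\end{cases}\tag{1.4}$$
For the second case, put $H_\varphi(t)=E(\varphi(Z/|Z|)^2;|Z|>t)$, so that $H_\varphi(t)/H(t)\to E\varphi(\Theta)^2$. The numerator equals $\int_0^x2tH_\varphi(t)\,dt-x^2H_\varphi(x)$, and $V(x)$ is the same expression with $H$ in place of $H_\varphi$. Now use (1.3).

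Montgomery-Smith's inequality [15] for i.i.d. steps in $\mathbb B$ states that
$$P\Big(\max_{j\le n}|S_j|>t\Big)\le9P(|S_n|>t/30).\tag{1.5}$$
Freedman's inequality [11] applies to real martingale differences $D_i$ with $|D_i|\le b$ whose conditional variances sum to at most $\sigma^2$. It states that
$$P\Big(\max_j\sum_{i\le j}D_i\ge t\Big)\le\exp\Big(-\frac{t^2}{2\sigma^2+2bt}\Big).\tag{1.6}$$
Finally, we use Zaitsev's Gaussian approximation [23], in the form given in [4], (1.1).

THEOREM 1.1. *Let $Y$ be a sum of independent centered vectors in $\mathbb R^d$, each of norm at most $b$, and let $\delta>0$. Then $Y$ can be coupled with a centered Gaussian vector $Y'$ of the same covariance so that $P(|Y-Y'|>\delta)\le Ce^{-c\delta/b}$, where $c$ and $C$ depend only on $d$.*

**2. The exact range of the big-jump principle.** For $k\ge1$, let $m_k$ be the image of $(\mathrm{Leb}\times\mu)^k/k!$ under the map
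$$T_k\big((u_i,y_i)_{i\le k}\big)=\sum_{i\le k}y_i1_{[u_i,1]},\qquad u_i\in(0,1),\ y_i\ne0.$$
The measure in (1.2) is $m_1$.

THEOREM 2.1. *Let $Z\in\mathrm{RV}(\alpha,\mu)$ take values in $\mathbb B$, with any $\alpha>0$. The following are equivalent.*

(a) *$(S^n)$ satisfies a heavy-tailed large deviation principle with scaling $(\lambda_n)$.*

(b) *$\lambda_n^{-1}S_n\to0$ in probability and $\theta_n\to0$.*

(c) *$p_n\to0$ and, for every $k\ge1$,*
$$p_n^{-k}P(X^n\in\cdot)\to m_k\quad\text{away from }\mathbb D_{<k}.\tag{2.1}$$

(d) *$\lambda_n^{-1}S_n\to0$ in probability and* (2.1) *holds for at least one $k$.*

THEOREM 2.2. *Let $Z$ be any random element of $\mathbb B$, and let $\lambda_{n+1}/\lambda_n\to1$. If $(S^n)$ satisfies a heavy-tailed large deviation principle with scaling $(\lambda_n)$, then $Z$ is regularly varying with some index $\alpha>0$.*

REMARK 2.1. For $\alpha<2$, (1.3) shows that $\theta_n\to0$ follows from $p_n\to0$.

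Now let $\mathbb B=\mathbb R^d$, $\alpha\ge2$ and $EZ=0$. By (1.3) and the degenerate convergence criterion [18], $\lambda_n^{-1}S_n\to0$ in probability if and only if $v_n\to0$. Since $p_n=v_nq(\lambda_n)$ with $q(x)=x^2H(x)/V(x)\to0$, condition (b) reduces to $v_n\log q(\lambda_n)\to0$. For example:

| Tail | Necessary and sufficient condition |
|---|---|
| $\alpha>2$ | $\lambda_n^2/(n\log n)\to\infty$ |
| $H(x)\sim cx^{-2}$ | $\lambda_n^2/(n\log n\log\log n)\to\infty$ |
| $H(x)\sim cx^{-2}(\log x)^{-2}$ | $\lambda_n^2/(n\log\log n)\to\infty$ |

So the condition of [12] is optimal for $\alpha>2$, as their Remark 2.3 suggests, and it loses a power of $n$ for $\alpha=2$. The function $q$ also governs the one-dimensional transition in [2, 21].

REMARK 2.2. Remark 1.2 of [12] leaves open how their large deviation principle is related to regular variation. Theorems 2.1 and 2.2 settle this for random walks.

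The condition $\lambda_{n+1}/\lambda_n\to1$ cannot be omitted. Let $P(Z=\pm(j!)^2)$ be proportional to $1/j!$ for $j\ge1$, and let $\lambda_n=(n!)^2$. Steps smaller than $\lambda_n$ contribute at most $\lambda_n/n$ in total, and $P(|Z|>\lambda_n)=o(P(|Z|=\lambda_n))$. So the principle holds with $\gamma_n=(n-1)!$, although $Z$ is not regularly varying.

We need four lemmas. In the first three we assume that $Z\in\mathrm{RV}(\alpha,\mu)$ and $\lambda_n^{-1}S_n\to0$ in probability. Their proofs apply equally along subsequences. By (1.5), $\|X^n\|\to0$ in probability. Hence $P(\max_{i\le n}|Z_i|>\lambda_n)\to0$, that is, $p_n\to0$.

As in [3], we truncate well below $\lambda_n$, but we tie the level to $p_n$. Put
$$\tau_n=p_n^{1/(2\alpha+3)},\qquad r_n=nH(\tau_n\lambda_n),$$
and, for $\eta>0$,
$$N_n(\eta)=\#\{i\le n:|Z_i|>\eta\lambda_n\},\qquad J^n_t(\eta)=\lambda_n^{-1}\sum_{i\le nt}Z_i1_{\{|Z_i|>\eta\lambda_n\}}.$$
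Call a step *large* if $|Z_i|>\tau_n\lambda_n$. If $Z_i$ is not large, let $\xi_i=Z_i/\lambda_n$. Otherwise let $\xi_i$ be a fresh sample from the law of $Z/\lambda_n$ given $|Z|\le\tau_n\lambda_n$.

The $\xi_i$ are i.i.d., bounded by $\tau_n$, and independent of the positions and values of the large steps. The path $R^n_t=\sum_{i\le nt}\xi_i$ satisfies
$$\|X^n-R^n-J^n(\eta)\|\le2\eta N_n(\tau_n),\qquad\eta\ge\tau_n.\tag{2.2}$$

LEMMA 2.1. (i) *For large $n$ we have $\tau_n\ge\lambda_n^{-1/2}$ and $r_n\le p_n^{1/2}$. Moreover, for $j\ge1$ and $\tau_n\le\eta\le1$,*
$$P(N_n(\eta)\ge j)\le(Cp_n\eta^{-\alpha-1})^j,\qquad P(N_n(\tau_n)\ge j)\le p_n^{j/2}.$$

(ii) *If $v_n\to0$, then for each $\varepsilon>0$ there is $c>0$ such that, for large $n$,*
$$P(\|R^n\|\ge\varepsilon)\le e^{-c/(v_n+\tau_n)}.$$

(iii) *If $\liminf\theta_n>0$, then $\alpha\ge2$, $\lambda_n\le n^{1/2+o(1)}$ and $L_n=O(\log n)$.*

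PROOF. (i) For large $n$ we have $p_n\ge H(\lambda_n)\ge\lambda_n^{-\alpha-1}$, whence $\tau_n\ge\lambda_n^{-1/2}$. Potter's bounds [5] then give $nH(\eta\lambda_n)\le Cp_n\eta^{-\alpha-1}$. In particular, $r_n\le Cp_n^{(\alpha+2)/(2\alpha+3)}\le p_n^{1/2}$. Finally, $P(N_n(\eta)\ge j)\le(nH(\eta\lambda_n))^j$.

(ii) We use Yurinskii's martingale argument [22]. Let $f=\|R^n\|$, and let $f_i$ be the same norm with $\xi_i$ deleted, so that $|f-f_i|\le|\xi_i|$. With $\mathcal F_i=\sigma(\xi_1,\dots,\xi_i)$, the martingale differences of $f$ are
$$D_i=E(f-f_i\mid\mathcal F_i)-E(f-f_i\mid\mathcal F_{i-1}).$$
Thus $|D_i|\le2\tau_n$, and the conditional variances sum to at most $nE|\xi_1|^2\le2v_n$. In particular, $\operatorname{var}f\to0$.

Since $R^n=X^n$ with probability tending to one, $f\to0$ in probability. Therefore $Ef\to0$. Now apply (1.6) with $t=\varepsilon/2$.

(iii) If $\alpha<2$, then $\theta_n=O(p_nL_n)\to0$ by (1.3). So $\alpha\ge2$. Also $L_n\le-\log H(\lambda_n)=O(\log\lambda_n)$. Hence $\lambda_n^2=nV(\lambda_n)L_n/\theta_n\le n\lambda_n^{o(1)}$, and both remaining claims follow. □

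The next lemma does not require $\theta_n\to0$.

LEMMA 2.2. *Let $v_n\to0$. Let $\eta_n\to0$ satisfy $\eta_n\ge\max(\tau_n,v_n^\kappa)$ for some $\kappa\ge1$ and all large $n$. Then*
$$p_n^{-k}P(X^n\in\cdot\,,\ N_n(\eta_n)\ge k)\to m_k\quad\text{away from }\mathbb D_{<k}.\tag{2.3}$$
*If $A$ is a Borel set at distance $r>0$ from $\mathbb D_{<k}$, then*
$$P(X^n\in A,\ N_n(\eta_n)<k)\le P(\|R^n\|\ge r/2)+o(p_n^k).\tag{2.4}$$

PROOF. Fix $A$ and $r$, and let $\varepsilon=\min(1,r/(8k))$. Take $n$ so large that $\eta_n<\varepsilon$. We split according to the value of $N_n(\varepsilon)$.

*Fewer than $k$ steps.* The event $\{N_n(\tau_n)>2k\}$ has probability at most $p_n^{k+1/2}$. Outside it, (2.2) gives $\|X^n-R^n-J^n(\varepsilon)\|\le r/2$. If $N_n(\varepsilon)<k$, then $J^n(\varepsilon)\in\mathbb D_{<k}$, so $X^n\in A$ forces $\|R^n\|\ge r/2$. This proves (2.4).

By independence and Lemma 2.1, it also gives
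$$P(X^n\in A,\ N_n(\varepsilon)<k\le N_n(\eta_n))\le(Cp_n\eta_n^{-\alpha-1})^k\exp(-c\eta_n^{-1/\kappa})+o(p_n^k)=o(p_n^k).$$

*More than $k$ steps.* We have $P(N_n(\varepsilon)>k)=O(p_n^{k+1})$.

*Exactly $k$ steps.* We have $P(N_n(\varepsilon)=k)\sim p_n^k\varepsilon^{-\alpha k}/k!$. Condition on this event. The positions of the $k$ steps form a uniform $k$-subset of $\{1,\dots,n\}$. Their scaled values are i.i.d., independent of the positions, and converge in law to $\varepsilon^\alpha\mu(\cdot\cap\{|y|>\varepsilon\})$. Since $T_k$ is continuous wherever the $u_i$ are distinct, $J^n(\varepsilon)$ converges in law.

The conditional probability of a further large step is at most $r_n\to0$. Without such a step, $\|X^n-J^n(\varepsilon)\|\le\|R^n\|+k\tau_n$. Here $R^n$ is independent of the conditioning and tends to $0$ in probability.

Hence $p_n^{-k}P(X^n\in\cdot\,,N_n(\varepsilon)=k)$ converges weakly to the restriction of $m_k$ to paths all of whose jumps exceed $\varepsilon$. This restriction agrees with $m_k$ on $\overline A$, because a path in $\overline A$ with $k$ jumps has no jump smaller than $r$. The portmanteau theorem now gives (2.3). □

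LEMMA 2.3. *If $\liminf\theta_n>0$, then for each $k$ there is a Borel set $A$ at positive distance from $\mathbb D_{<k}$ with $P(X^n\in A)\ge p_n^{1/2}/2$ for large $n$.*

PROOF. By Lemma 2.1(iii), $\alpha\ge2$. By separability there is a functional $\varphi$ of norm one with $E\varphi(\Theta)^2>0$. Then $\varphi(Z)$ is unbounded. We claim that
$$\operatorname{var}\varphi(\lambda_n\xi_1)\ge cV(\tau_n\lambda_n).$$
If $E|Z|^2<\infty$, the left side tends to $\operatorname{var}\varphi(Z)>0$. Otherwise $V\to\infty$ while $E\varphi(\lambda_n\xi_1)$ stays bounded, and the claim follows from (1.4). Consequently,
$$n\operatorname{var}\varphi(\xi_1)\ge c(v_n-r_n)\ge c/L_n .$$
Replacing $\varphi$ by $-\varphi$ for some $n$, we may assume that $E\varphi(\xi_1)\ge0$.

Take $M=[L_n/4]$ consecutive blocks of $[n/M]$ indices each. This is possible because $L_n=O(\log n)$. The sum of the $\varphi(\xi_i)$ over one block has standard deviation $s_n\ge c/L_n$, so $\tau_n=o(s_n)$. By Lindeberg's theorem, this sum exceeds $s_n$ with probability at least $P(W_1>1)-o(1)$, which is eventually larger than $e^{-2}$.

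All blocks do so simultaneously with probability at least $e^{-2M}\ge p_n^{1/2}$. On that event $\|R^n\|\ge Ms_n\ge\varepsilon$, for some $\varepsilon>0$ independent of $n$.

Let $A$ consist of the paths with $\|x\|\ge\varepsilon$ and no jump larger than $\varepsilon/(4k)$. Suppose that $x\in A$, $y\in\mathbb D_{<k}$ and $\|x-y\|=\rho$. The jumps of $y$ are at most $\varepsilon/(4k)+2\rho$, so $\varepsilon\le\rho+\varepsilon/4+2k\rho$. Thus $\rho\ge\varepsilon/(4k)$. Finally, for large $n$,
$$P(X^n\in A)\ge P(N_n(\tau_n)=0)\,P(\|R^n\|\ge\varepsilon)\ge p_n^{1/2}/2.\qquad\square$$

LEMMA 2.4. *Let $Z$ be arbitrary, and let $\gamma_n$ and $m$ be as in Definition* 1.2. *Then $n\gamma_nP(\lambda_n^{-1}Z\in\cdot)\to\nu$ away from $0$, for a nonnull measure $\nu$ on $\mathbb B\setminus\{0\}$.*

PROOF. Let $O_\varepsilon$ be the set of paths for which there are $s<t<u$ with $|x_t-x_s|>\varepsilon$ and $|x_u-x_t|>\varepsilon$. This set is open and bounded away from $0$.

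Let $T$ be the first index with $|S_T|>\varepsilon\lambda_n/2$. If $X^n\in O_\varepsilon$, then $T\le[nt]$, and $|S_j-S_T|>\varepsilon\lambda_n/2$ for some $j\in(T,n]$. By the strong Markov property,
$$P(X^n\in O_\varepsilon)\le P(\|X^n\|>\varepsilon/2)^2=O(\gamma_n^{-2}).$$
So $m(O_\varepsilon)=0$ for all $\varepsilon>0$. Also $m(x_0\ne0)=0$, since $X_0^n=0$.

A path that starts at $0$ and lies in no $O_\varepsilon$ is constant from any time at which it is nonzero. Thus $m$ is concentrated on the paths $y1_{[u,1]}$ with $u\in(0,1]$ and $y\ne0$. Let $\nu$ be the image of $m$ under $x\mapsto x_1$. It is nonnull and finite away from $0$.

Let $f:\mathbb B\to[0,1]$ be continuous and vanish near $0$. The functional
$$F(x)=1-\prod_t\big(1-f(x_t-x_{t-})\big)$$
is bounded, $J_1$-continuous and zero near the zero path. Hence
$$\gamma_n\big[1-(1-Ef(Z/\lambda_n))^n\big]=\gamma_nEF(X^n)\to\int F\,dm=\int f\,d\nu .$$
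The bracket tends to $0$, so it is asymptotic to $nEf(Z/\lambda_n)$. □

PROOF OF THEOREM 2.1. Assume (b). Then $v_n=\theta_n/L_n\to0$ and $(v_n+\tau_n)L_n\to0$. So the bound in Lemma 2.1(ii) is negligible, and Lemma 2.2 with $\eta_n=\max(\tau_n,v_n)$ gives (c). Taking $k=1$ shows that (c) implies (a) and (d).

Lemma 2.3, applied along a subsequence, shows that (d) implies (b).

Assume (a). Then $\|X^n\|\to0$ in probability. By Lemma 2.4, $n\gamma_nH(\rho\lambda_n)$ has a positive finite limit for some $\rho>0$. By regular variation, so does $\gamma_np_n$. Hence $P(X^n\in A)=O(p_n)$ for every $A$ bounded away from $0$. Lemma 2.3 with $k=1$, again along a subsequence, gives (b). □

PROOF OF THEOREM 2.2. Let $n(x)=\min\{n:\lambda_n\ge x\}$ and $a(x)=n(x)\gamma_{n(x)}$. Since $\lambda_{n(x)}/x\to1$, Lemma 2.4 gives $a(x)P(Z\in x\,\cdot)\to\nu$ away from $0$.

Put $h(t)=\nu(|y|>t)$, and choose a continuity point $\rho$ of $h$ with $h(\rho)>0$. For all but countably many $t>0$,
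$$H(tx)/H(x)\to h(t\rho)/h(\rho).$$
This limit is finite, and it is positive for $t\le1$. By [5], Theorem 1.4.1, $H$ is regularly varying with some index $-\alpha$. Since $h(t)\to0$ as $t\to\infty$, we have $\alpha>0$.

It follows that $a(x)H(x)\to\rho^\alpha h(\rho)$. So $P(Z\in x\,\cdot)/H(x)$ converges to a multiple of $\nu$, and this limit is homogeneous of order $-\alpha$. □

**3. Large deviations on the whole range.** From now on $\mathbb B=\mathbb R^d$. Suppose that $\lambda_n^{-1}S_n\to0$ in probability but Theorem 2.1(b) fails. Lemma 2.1(iii) and the law of large numbers then force $\alpha\ge2$ and $EZ=0$. By Remark 2.1, the whole remaining range is therefore covered by the standing assumption
$$Z\in\mathrm{RV}(\alpha,\mu),\qquad\alpha\ge2,\qquad EZ=0,\qquad v_n\to0.\tag{3.1}$$

Let $W$ be a standard Brownian motion in $\mathbb R^d$, and put
$$\Sigma(x)=E(ZZ^\top;|Z|\le x),\qquad\Gamma_n=n\lambda_n^{-2}\Sigma(\lambda_n),\qquad G^n=\Gamma_n^{1/2}W.$$
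The matrix $\Gamma_n$ has trace $v_n$ and may be singular.

The idea is that a path can avoid $\mathbb D_{<k}$ in two ways. It can make $k$ jumps, as in Theorem 2.1. Or it can make fewer jumps, with the small steps supplying the rest, and these behave like $G^n$.

Fix $k\ge1$ and an arbitrarily large $\kappa\ge1$, and let $\delta_n=v_n^\kappa$. With $W$ independent of the steps, define
$$\Pi_n(B)=P\big(G^n+J^n(\delta_n^2)\in B,\ N_n(\delta_n^2)<k\big).$$

THEOREM 3.1. *Assume* (3.1). *For every Borel set $A$ at positive distance from $\mathbb D_{<k}$,*
$$\Pi_n(A_{\delta_n})+(m_k(A^\circ)-o(1))p_n^k\le P(X^n\in A)\le\Pi_n(A^{\delta_n})+(m_k(\overline A)+o(1))p_n^k .$$
*For $k=1$, one may replace $\Pi_n(\cdot)$ by $(1+o(1))P(G^n\in\cdot)$.*

For a large class of sets the boundary layer can be removed. Call a Borel function $\Phi:\mathbb D\to\mathbb R$ *admissible* if it is $J_1$-continuous $m_1$-a.e. and, for some $\Lambda>0$,
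$$\Phi(ax)=a\Phi(x)\quad(a\ge0),\qquad|\Phi(x)-\Phi(y)|\le\Lambda\|x-y\| .$$
No convexity is required. With $U$ uniform on $(0,1)$ and independent of $\Theta$, put
$$c_\Phi=m_1(\Phi>1)=E\big[\Phi(\Theta1_{[U,1]})_+^\alpha\big].$$

THEOREM 3.2. *Assume* (3.1), *and let $\Phi$ be admissible. Then*
$$P(\Phi(X^n)>1)=(1+o(1))P(\Phi(G^n)>1)+(c_\Phi+o(1))p_n.\tag{3.2}$$
*In particular, if $c_\Phi>0$, then uniformly in $x\ge\lambda_n$,*
$$P(\Phi(S^n)>x)\sim P\big(\Phi((n\Sigma(x))^{1/2}W)>x\big)+c_\Phi\,nH(x).\tag{3.3}$$

REMARK 3.1. The choice $d=1$ and $\Phi(x)=x_1$ gives the large deviation form of (1.1), including the case of infinite variance. The choice $\Phi(x)=\sup_t\min_ix_t^{(i)}$ gives the probability that all coordinates exceed a level simultaneously by time $n$. In that case $c_\Phi=\mu((1,\infty)^d)$.

REMARK 3.2. Some boundary layer is needed in Theorem 3.1. Let $A$ be the set of continuous paths with $\|x\|>1$. Then $P(X^n\in A)=0$, while $P(G^n\in A)\ge e^{-C/v_n}$. The latter dominates $p_n$ when $\theta_n\to\infty$.

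Both theorems rest on a coupling. Since $p_n$ may decay very slowly when $\alpha=2$, all its errors must be measured in powers of $p_n$.

LEMMA 3.1. *Assume* (3.1) *and $\liminf\theta_n>0$. For each large $n$, one can construct $W$ independent of the large steps so that, outside an event of negligible probability,*
$$\|X^n-G^n-J^n(\eta)\|\le\tau_n^{1/5}+2\eta N_n(\tau_n)\qquad\text{for all }\eta\ge\tau_n.\tag{3.4}$$

PROOF. By (2.2), it suffices to arrange that $\|R^n-G^n\|\le\tau_n^{1/5}$.

Since $EZ=0$, (1.3) gives $n|E\xi_1|=O(\tau_nr_n)$. Let $\Gamma_n'=n\operatorname{cov}(\xi_1)$. Lowering the truncation level from $\lambda_n$ to $\tau_n\lambda_n$ changes $\Gamma_n$ by at most $r_n$ in operator norm. Conditioning and centering change it by a further $O(r_n/n)$. For positive semidefinite matrices, $\|A^{1/2}-B^{1/2}\|_{\rm op}\le\|A-B\|_{\rm op}^{1/2}$. Hence $G'=(\Gamma_n')^{1/2}W$ satisfies
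$$\|G'-G^n\|\le Cp_n^{1/4}\|W\|.$$
Moreover, $P(\|W\|>L_n)$ is negligible.

Let $\bar R_t=\sum_{i\le nt}(\xi_i-E\xi_i)$ and $M=\lceil\tau_n^{-1/2}\rceil$. By Lemma 2.1, $M\le n$ for large $n$. Put $t_j=[jn/M]/n$, so that $0<t_j-t_{j-1}\le2/M$.

Apply Theorem 1.1 independently to the $M$ increments $\bar R_{t_j}-\bar R_{t_{j-1}}$, with $b=2\tau_n$ and $\delta=\tau_nL_n^2$. Using extra randomness, realize the resulting Gaussian vectors as the corresponding increments of $G'$. The construction involves only the $\xi_i$ and independent randomness, so $W$ is independent of the large steps. Except with probability $CMe^{-cL_n^2}$,
$$\max_j|\bar R_{t_j}-G'_{t_j}|\le M\tau_nL_n^2\le2\tau_n^{1/2}L_n^2 .$$

On one block, both processes have total variance at most $4v_n/M\le\tau_n^{1/2}$. Apply (1.6) to the coordinates of $\bar R$, and the reflection principle to those of $G'$. Except with probability $CMe^{-cL_n^2}$, neither process moves by more than $\tau_n^{1/4}L_n$ from its value at the start of any block.

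Since $M\le2/p_n$, the exceptional probabilities are negligible. The errors add up to $O(\tau_n^{1/4}L_n)=o(\tau_n^{1/5})$. □

The second lemma controls the Gaussian mass of the boundary layer.

LEMMA 3.2. *Assume* (3.1), *and let $\Phi$ be admissible. There is $C$ such that, for all large $n$ and all $\varepsilon\in[0,1/4]$,*
$$P(\Phi(G^n)>1-\varepsilon)\le p_n^{-C\varepsilon}P(\Phi(G^n)>1+\varepsilon)+2p_n^2 .$$

PROOF. We dilate only finitely many Gaussian coordinates. Let $M=\lceil L_n\rceil$, and write $G^n=Y(\zeta)+B$, where $Y(\zeta)$ is the linear interpolation of $G^n$ at the points $j/M$. It is a linear function of the standard normal vector $\zeta\in\mathbb R^{dM}$ of normalized increments of $W$. The remainder $B$ consists of Brownian bridges and is independent of $\zeta$.

Since $v_n\to0$, for large $n$ and a suitable constant $C_1$,
$$P(\Lambda\|B\|>1/4)\le2dMe^{-cM/v_n}\le p_n^2,\qquad P(|\zeta|^2>C_1L_n)\le2^{dM/2}e^{-C_1L_n/4}\le p_n^2 .$$
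Fix $B$ with $\Lambda\|B\|\le1/4$. Let $s=1+4\varepsilon$ and
$$F=\{z:|z|^2\le C_1L_n,\ \Phi(Y(z)+B)>1-\varepsilon\}.$$
For $z\in F$, homogeneity and the Lipschitz bound give
$$\Phi(Y(sz)+B)\ge s\Phi(Y(z)+B)-(s-1)\Lambda\|B\|>s(1-\varepsilon)-\varepsilon\ge1+\varepsilon .$$
A change of variables in the normal density gives
$$P(\zeta\in sF)\ge e^{-(s^2-1)C_1L_n/2}P(\zeta\in F)\ge p_n^{6C_1\varepsilon}P(\zeta\in F).$$
Integrating over $B$ completes the proof. □

In the next two proofs we pass to subsequences. It is enough to treat the cases $\theta_n\to0$ and $\liminf\theta_n>0$. In the first case, $P(\|G^n\|\ge\varepsilon)\le Ce^{-c/v_n}$ is negligible for every $\varepsilon>0$. In the second case $v_n\ge c/L_n$, so every positive power of $\tau_n$ is eventually smaller than every power of $v_n$.

PROOF OF THEOREM 3.1. Let $r$ be the distance from $A$ to $\mathbb D_{<k}$. If $\theta_n\to0$, then $\Pi_n(A^{\delta_n})\le P(\|G^n\|\ge r-\delta_n)$ is negligible. The claim then reduces to (2.1).

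Let $\liminf\theta_n>0$, and put $\eta_n=\delta_n^2$. By (2.3), the event $\{X^n\in A,\ N_n(\eta_n)\ge k\}$ supplies the terms with $m_k$. By Lemmas 2.1(i) and 3.1, outside an event of probability $o(p_n^k)$,
$$\|X^n-G^n-J^n(\eta_n)\|\le\tau_n^{1/5}+4k\eta_n\le\delta_n .$$
Hence $P(X^n\in A,\ N_n(\eta_n)<k)$ lies between $\Pi_n(A_{\delta_n})-o(p_n^k)$ and $\Pi_n(A^{\delta_n})+o(p_n^k)$.

For $k=1$ we have $\Pi_n(B)=P(G^n\in B)P(N_n(\eta_n)=0)$, and the last factor tends to one. □

PROOF OF THEOREM 3.2. The set $A=\{\Phi>1\}$ is bounded away from $0$. Since $m_1(\Phi>t)=c_\Phi t^{-\alpha}$, we have $m_1(\Phi=1)=0$, and therefore $m_1(\partial A)=0$. Put $g_n=P(\Phi(G^n)>1)$. If $\theta_n\to0$, then $g_n$ is negligible and (3.2) follows from (2.1).

Let $\liminf\theta_n>0$. We split $\{X^n\in A\}$ into three parts.

On $\{N_n(v_n)\ge1\}$, the contribution is $(c_\Phi+o(1))p_n$ by (2.3).

The event $\{N_n(\tau_n)=0\}$ is independent of $G^n$ and has probability tending to one. Put $\varepsilon_n=\Lambda\tau_n^{1/5}$. By (3.4), up to negligible terms, its contribution lies between
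$$(1-o(1))P(\Phi(G^n)>1+\varepsilon_n)\quad\text{and}\quad P(\Phi(G^n)>1-\varepsilon_n).$$
Since $\varepsilon_nL_n\to0$, Lemma 3.2 shows that both bounds equal $(1+o(1))g_n+O(p_n^2)$.

The remaining event is $\{N_n(v_n)=0,\ N_n(\tau_n)\ge1\}$. We may discard $\{N_n(\tau_n)\ge3\}$, which has probability at most $p_n^{3/2}$. Then (3.4) gives $\|X^n-G^n\|\le\tau_n^{1/5}+4v_n\to0$. By independence and Lemma 3.2, the contribution is at most
$$p_n^{1/2}\big(p_n^{-o(1)}g_n+2p_n^2\big)+o(p_n)=o(g_n+p_n).$$
This proves (3.2).

The function $V(x)/x^2$ is regularly varying with index $-2$, so every sequence $x_n\ge\lambda_n$ also satisfies (3.1). Applying (3.2) to all such sequences gives (3.3). □

**4. The critical scale.** Assume (3.1) and $\theta_n\to\theta\in(0,\infty)$. A jump and a Gaussian deviation now have comparable costs, and we identify the exponent of $P(X^n\in A)$.

By (1.4), $\Sigma(x)/V(x)$ converges to a matrix $Q$. For a continuous path $g$, let
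$$I_0(g)=\inf\Big\{\frac12\int_0^1|\dot w_t|^2dt:\ w\text{ absolutely continuous},\ w_0=0,\ g=(\theta Q)^{1/2}w\Big\}.$$
Put $\beta=2/(\alpha-2)$, with $\beta=\infty$ if $\alpha=2$. For a step function $s$ with $s_0=0$, let $I_1(s)$ be the number of its jumps, increased by $\beta$ if it jumps at time $1$. Set
$$I(x)=I_0(g)+I_1(s)$$
if $x=g+s$ with $g$ and $s$ as above, and $I(x)=\infty$ otherwise.

THEOREM 4.1. *Under these assumptions, for every Borel set $A$,*
$$\limsup_{n\to\infty}\frac{\log P(X^n\in A)}{L_n}\le-\lim_{\varepsilon\downarrow0}\ \inf_{A^\varepsilon}I .$$
*For every $x\in A^\circ$ whose jumps all lie in the support of $\mu$,*
$$\liminf_{n\to\infty}\frac{\log P(X^n\in A)}{L_n}\ge-I(x).$$

REMARK 4.1. If $\mu$ has full support, this is an extended large deviation principle of the type proved by Borovkov [7] for regularly varying walks. The cost of a jump outside the support is not determined by $\mu$. The neighborhoods $A^\varepsilon$ are natural here, since the usual upper bound for closed sets fails already at the linear scale [20].

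Apart from the term at time $1$, $I$ has the form of the one-dimensional Mumford–Shah functional. Brownian energy and jump costs also appear together in [1], for equations driven by a Brownian motion and a stable process. Here a single step distribution produces both.

REMARK 4.2. Let $d=1$, $\alpha>2$, $EZ^2=1$, $\mu((0,\infty))>0$ and $\lambda_n=a\sqrt{n\log n}$. Then $L_n\sim(\alpha/2-1)\log n$ and $\theta=(\alpha/2-1)/a^2$. For $b>0$, Theorem 4.1 gives
$$\lim_{n\to\infty}\frac{\log P(S_n>b\lambda_n,\ \max_{i\le n}|Z_i|<\lambda_n)}{\log n}=-\min_{j=0,1,\dots}\Big\{j\Big(\frac\alpha2-1\Big)+\frac{a^2}2(b-j)_+^2\Big\}.$$
For $\alpha=4$, $a^2=2$ and $b=5/2$, the minimum is $9/4$. It is attained by two jumps together with a Gaussian drift, and neither mechanism alone attains it.

PROOF OF THEOREM 4.1. We have $L_n\Gamma_n\to\theta Q$. So $G^n$ is exponentially equivalent, at speed $L_n$, to $L_n^{-1/2}(\theta Q)^{1/2}W$. By Schilder's theorem and the contraction principle [9], $G^n$ satisfies the large deviation principle in the uniform topology with speed $L_n$ and rate $I_0$.

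From $\lambda_n^2=nV(\lambda_n)L_n/\theta_n$ we get $\lambda_n=n^{1/2+o(1)}$. Hence $L_n=(\alpha/2-1+o(1))\log n$. Thus $1/n=p_n^{\beta+o(1)}$ if $\alpha>2$, and $1/n$ is negligible if $\alpha=2$. Prescribing that a jump occur at step $n$ costs a factor of order $1/n$, which accounts for the term $\beta$.

*Upper bound.* Fix $\varepsilon>0$ and a finite $\ell$ with $0<\ell<\inf_{A^{3\varepsilon}}I$. If there is no such pair, there is nothing to prove. Take an integer $K>2\ell$, and put $J=J^n(\varepsilon/(2K))$. By Lemmas 2.1(i) and 3.1, outside an event of probability $O(p_n^\ell)$,
$$N_n(\tau_n)\le K\quad\text{and}\quad\|X^n-G^n-J\|\le2\varepsilon .$$
On $\{N_n(\tau_n)\le K\}$, the cost $I_1(J)$ takes finitely many values. A finite value $a$ occurs with probability at most $p_n^{a-o(1)}$, and the value $\infty$ with negligible probability. So the values $a>\ell$ contribute at most $p_n^{\ell-o(1)}$.

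Suppose that $I_1(J)=a\le\ell$ and $X^n\in A$. Then $G^n$ is at uniform distance at least $\varepsilon$ from $\{I_0\le\ell-a\}$. Otherwise some path $g+J$ with $I(g+J)\le\ell$ would lie in $A^{3\varepsilon}$. This event for $G^n$ has probability at most $p_n^{\ell-a-o(1)}$ and is independent of the large steps. Summing over $a$ gives $P(X^n\in A)\le p_n^{\ell-o(1)}$.

*Lower bound.* Let $x=g+s\in A^\circ$ with $I(x)<\infty$. Suppose that $s$ has jumps $y_1,\dots,y_j$ in the support of $\mu$, at times $u_1<\cdots<u_j$. For small $\varepsilon>0$, let $F_n$ be the event that there are exactly $j$ large steps and that the $i$th of them

- has scaled value within $\varepsilon$ of $y_i$, and
- occurs at a scaled time within $\varepsilon$ of $u_i$, this time being exactly $1$ if $u_i=1$.

Each ball around $y_i$ has positive $\mu$-measure, and $r_n\to0$. Therefore $P(F_n)\ge p_n^{I_1(s)+o(1)}$. By independence,
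$$P(F_n,\ \|G^n-g\|<\varepsilon)\ge p_n^{I(x)+o(1)}.$$

On this event, use the piecewise linear time change that sends each $u_i$ to the time of the corresponding step. It gives
$$d_J(G^n+J^n(\tau_n),x)\le(j+1)\varepsilon+\sup_{|t-u|\le\varepsilon}|g_t-g_u| .$$
For small $\varepsilon$ and large $n$, (3.4) with $\eta=\tau_n$ now shows that $X^n\in A$, outside an event of negligible probability. □
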